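\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Colim}{\mathsf{Colim}}
\newcommand{\Blim}{\mathsf{Blim}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fideal}{\mathbf f}
\newcommand{\rideal}{\mathbf r}
\newcommand{\gideal}{\mathbf g}

\title{Dimension quotients as boundary limits:\\ a proof by factor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mikhailov's theorem that dimension quotients of
groups and of Lie rings are boundary limits over free presentations.  The
required elements of the limit are written down by a formula.
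\end{abstract}

\section{Introduction}

For a group $G$, denote by $\gideal$ the kernel of the augmentation
$\varepsilon\colon\Z[G]\to\Z$, and put $\gideal^0=\Z[G]$.  The lower
central series and the dimension series of $G$ are given by
\[
 \gamma_1(G)=G,\qquad \gamma_{n+1}(G)=[\gamma_n(G),G],\qquad
 D_n(G)=G\cap(1+\gideal^n).
\]
We write $G'=\gamma_2(G)$.  One always has $\gamma_n(G)\subseteq D_n(G)$.
The two series coincide for free groups \cite{Magnus1937}, but Rips
\cite{Rips1972} found a group for which they differ at $n=4$.  The
dimension quotients $D_n(G)/\gamma_n(G)$ have since been related to
derived functors \cite{HMP} and to homotopy groups of spheres \cite{BM};
a general reference is \cite{MP2009}.

Let $\Pres(G)$ be the category of free presentations $c=(F,R)$ of $G$.
An object is an epimorphism $F\to G$, $w\mapsto\bar w$, with $F$ free and
with kernel $R$, and a morphism is a homomorphism over $G$.  Since the
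groups $F$ are free, every object maps to every other.  Limits and
colimits over this category are studied in \cite{IM,IMS}.

The limit $\Lim\,Q$ of a group-valued functor $Q$ on $\Pres(G)$ consists
of the \emph{compatible families}: families of elements $q_c\in Q(c)$ with
$Q(\alpha)(q_c)=q_d$ for all $\alpha\colon c\to d$.  The colimit
$\Colim\,Q$ is the target of the universal \emph{cocone}, a cocone being a
family of homomorphisms $v_c\colon Q(c)\to K$ with $v_d\,Q(\alpha)=v_c$.
All members of a compatible family have the same image in the colimit.
This defines a homomorphism $\Lim\,Q\to\Colim\,Q$, and the
\emph{boundary limit} of \cite{M2024} is
\[
 \Blim\,Q=\im(\Lim\,Q\longrightarrow\Colim\,Q).
\]

Mikhailov \cite{M2024} embedded the boundary limit of $F/R'\gamma_n(F)$
in the $n$th dimension quotient and conjectured that the embedding is
onto.  He proved this for $n=4$, a case which also follows from his work
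with Passi \cite{MP2019}, and then for all $n$ in \cite{M2026}.  We give a
simpler proof of his result.

\begin{maintheorem}[Mikhailov \cite{M2026}]
Let $G$ be any group and let $n\geq1$.  There is an isomorphism, natural
in $G$,
\[
 \Blim_{\Pres(G)}\ \frac{F}{R'\gamma_n(F)}
 \cong\frac{D_n(G)}{\gamma_n(G)}.
\]
\end{maintheorem}

The main task is to lift an element $z\in D_n(G)$ to a compatible family.
Write $z-1=\sum_j a_jb_j$ with $a_j\in\gideal^{n-1}$ and $b_j\in\gideal$.
If $s\colon G\to F$ is a set-theoretic section with $s(1)=1$, and $f_s$ is
its factor set, extended bilinearly, then the lift is
\[
 \Bigl(\sum_j f_s(a_j,b_j)\Bigr)\cdot s(z)\ \in\ F/R'\gamma_n(F).
\]
The coboundary formula shows that this element does not depend on $s$.
Morphisms of presentations take sections to sections, so compatibility is
automatic.  The opposite inclusion is read off from a $2\times2$ matrix.
The proof occupies Section~2, and Section~3 adapts it to Lie rings.

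\section{Proof of the main theorem}

The proof in \cite{M2026} takes place in the free group ring $\Z[F]$, with
its augmentation ideal $\fideal$ and the ideal $\rideal=(R-1)\Z[F]$.  It
expresses limits as equalizers, shows that the limit of
$\fideal/(\rideal\fideal+\fideal^n)$ vanishes, and uses Fox calculus in
both directions to identify the limit of $F/R'\gamma_n(F)$ with
$\bigl(F\cap(1+\rideal\fideal+\fideal^n)\bigr)/R'\gamma_n(F)$.  It then
computes the image of this group in the colimit.  That route also
describes the whole limit.  The theorem concerns only the image, which we
find directly, with none of these steps.

From \cite{M2026} we keep the extra generator in Lemma~\ref{lem:colim},
the observation \eqref{eq:nilpotent}, and the use of $F*F$ in
Lemma~\ref{lem:matrix}.  The statements of Lemmas~\ref{lem:colim}
and~\ref{lem:matrix} go back to \cite{M2024}, and the matrices are of the
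kind introduced by Magnus \cite{Magnus1939}.  Factor sets and the
coboundary formula are classical \cite[Chapter~IV]{Brown}; their linear
extensions were applied to dimension subgroups by Passi \cite{Passi1968}.
The new point is the formula for the lift in Lemma~\ref{lem:lift}.

Fix $n\geq1$.  For $c=(F,R)$ put $Q(c)=F/R'\gamma_n(F)$, and let $M(c)$ be
the image of $R$ in $Q(c)$.  It is the kernel of the natural epimorphism
\[
 u_c\colon Q(c)\longrightarrow G/\gamma_n(G).
\]

\begin{lemma}\label{lem:colim}
The maps $u_c$ identify $\Colim\,Q$ with $G/\gamma_n(G)$.
\end{lemma}

\begin{proof}
The $u_c$ form a cocone.  Let $(v_c)$ be any cocone, let $c=(F,R)$ and
$r\in R$.  Extend $c$ to a presentation $e$ on $F*\langle y\rangle$ by
$\bar y=1$.  The retractions onto $F$ given by $y\mapsto r$ and
$y\mapsto1$ are morphisms $e\to c$, so $v_c(r)=v_e(y)=v_c(1)=1$.  Hence
$v_c=v'_c\,u_c$ for a unique homomorphism $v'_c$ on $G/\gamma_n(G)$.  A
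morphism $c\to d$ forces $v'_c=v'_d$, so $v'_c$ does not depend on $c$.
\end{proof}

\begin{lemma}\label{lem:lift}
For every $z\in D_n(G)$ there is a compatible family $(q_c)$ with
$u_c(q_c)=z\gamma_n(G)$.
\end{lemma}

\begin{proof}
Choose, once for all presentations, a finite decomposition
\[
 z-1=\sum_j a_jb_j,\qquad a_j\in\gideal^{n-1},\quad b_j\in\gideal.
\]

Let $c=(F,R)$.  The group $M=M(c)$ is abelian, and conjugation by $F$
makes it a left $G$-module.  We use additive notation for calculations
inside $M$.  For $x\in G$ and $m\in M$, the element $(x-1)m$ is a
commutator of a lift of $x$ with $m$.  By induction
$\gideal^kM\subseteq\gamma_{k+1}(Q(c))$, and so
\begin{equation}\label{eq:nilpotent}
 \gideal^{n-1}M=0.
\end{equation}

By a \emph{section} we mean a map of sets $s\colon G\to F$ with
$\overline{s(x)}=x$ and $s(1)=1$.  We read its values in $Q(c)$.  Extend
the factor set
\[
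 f_s(x,y)=s(x)s(y)s(xy)^{-1}\in M\qquad(x,y\in G)
\]
to a $\Z$-bilinear map $\Z[G]\times\Z[G]\to M$, and put
\[
 m_s=\sum_j f_s(a_j,b_j)\in M,\qquad q_s=m_s\cdot s(z)\in Q(c).
\]

We claim that $q_s$ is independent of $s$.  For a second section $s'$,
write $s'(x)=t(x)s(x)$ with $t(x)\in M$.  Then $t(1)=0$, and substitution
gives the coboundary formula
\[
 f_{s'}(x,y)-f_s(x,y)=t(x)+x\,t(y)-t(xy).
\]
If $t$ is extended $\Z$-linearly to $\Z[G]$, this becomes
\[
 f_{s'}(a,b)-f_s(a,b)=\varepsilon(b)\,t(a)+a\,t(b)-t(ab)
 \qquad(a,b\in\Z[G]).
\]
For $(a,b)=(a_j,b_j)$, the first term on the right vanishes because
$b_j\in\gideal$, and the second vanishes by \eqref{eq:nilpotent}.  Summing
over $j$, we get
\[
 m_{s'}-m_s=-t(z-1)=-t(z).
\]
Therefore $q_{s'}=m_s\,t(z)^{-1}\cdot t(z)\,s(z)=q_s$, as claimed.

Denote the common value by $q_c$.  Since $m_s\in M$, we have
$u_c(q_c)=z\gamma_n(G)$.  If $\alpha\colon c\to d$ is a morphism, then
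$\alpha s$ is a section of $d$, and $Q(\alpha)$ sends $f_s$ to
$f_{\alpha s}$.  Thus $Q(\alpha)(q_c)=q_{\alpha s}=q_d$.
\end{proof}

\begin{lemma}\label{lem:matrix}
If $(q_c)$ is a compatible family, then $u_c(q_c)\in D_n(G)/\gamma_n(G)$.
\end{lemma}

\begin{proof}
Let $c=(F,R)$, and let $d=(H,S)$ be the presentation on $H=F*F$ for which
both inclusions $i_0,i_1\colon F\to H$ are morphisms.  Define a
homomorphism $\rho\colon H\to\mathrm{GL}_2(\Z[G]/\gideal^n)$ on the two
free factors by
\[
 \rho(i_0w)=\begin{pmatrix}\bar w&0\\0&1\end{pmatrix},\qquad
 \rho(i_1w)=\begin{pmatrix}\bar w&\bar w-1\\0&1\end{pmatrix}
 \qquad(w\in F).
\]
Both formulas are multiplicative in $w$.  For every $h\in H$, the matrix
$\rho(h)$ is upper triangular with diagonal $(\bar h,1)$.  So $\rho(S)$
lies in the abelian group of unitriangular matrices, and $\rho(S')=1$.
Moreover, $\rho(H)\equiv1$ modulo $\gideal$.  The identity
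\[
 A^{-1}B^{-1}AB-1=A^{-1}B^{-1}\bigl((A-1)(B-1)-(B-1)(A-1)\bigr)
\]
shows by induction that $\rho(\gamma_k(H))\equiv1$ modulo $\gideal^k$, so
$\rho(\gamma_n(H))=1$.  Hence $\rho$ factors through $Q(d)$.

If $w\in F$ represents $q_c$, then $i_0w$ and $i_1w$ both represent $q_d$.
The two displayed matrices are therefore equal, which means that
$\bar w-1\in\gideal^n$.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Lemma~\ref{lem:colim}, $\Blim\,Q$ is the subgroup of $G/\gamma_n(G)$
formed by the elements $u_c(q_c)$, where $(q_c)$ is a compatible family.
By Lemmas~\ref{lem:lift} and~\ref{lem:matrix}, this subgroup is
$D_n(G)/\gamma_n(G)$.

A homomorphism $\varphi\colon G\to K$ acts on colimits through any lift of
$\varphi$ to free presentations.  Under Lemma~\ref{lem:colim}, this action
is the map $G/\gamma_n(G)\to K/\gamma_n(K)$ induced by $\varphi$.  The maps
of boundary limits and of dimension quotients are both restrictions of it,
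which proves naturality.
\end{proof}

\section{The Lie-ring case}

Let $L$ be a Lie ring over $\Z$, and let $\omega$ be the augmentation
ideal of its enveloping ring $U(L)$.  The dimension subring $\delta_n(L)$
consists of the elements of $L$ whose images in $U(L)$ lie in $\omega^n$;
see \cite{BP}.  The lower central series and the category
$\Pres_{\mathrm{Lie}}(L)$ of free presentations are defined as for groups.
The analogue of the main theorem is also due to Mikhailov
\cite[Theorem~7]{M2026}.  Since $L$ may have no additive section, the
formula for the lift now has to account for sums as well as brackets.

\begin{theorem}
Let $L$ be any Lie ring and let $n\geq1$.  There is an isomorphism,
natural in $L$,
\[
 \Blim_{\Pres_{\mathrm{Lie}}(L)}\ \frac{F}{[R,R]+\gamma_n(F)}
 \cong\frac{\delta_n(L)}{\gamma_n(L)}.
\]
\end{theorem}

\begin{proof}
For $c=(F,R)$ put $Q(c)=F/([R,R]+\gamma_n(F))$.  The image $M$ of $R$ in
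$Q(c)$ is an abelian ideal.  The bracket makes it a left $U(L)$-module,
and $\omega^{n-1}M\subseteq\gamma_n(Q(c))=0$.  The proof of
Lemma~\ref{lem:colim}, with $0$ in place of $1$ and the coproduct of Lie
rings in place of the free product, gives $\Colim\,Q=L/\gamma_n(L)$.
Naturality will follow as for groups, so only the two inclusions need
proof.

Write $U(L)=T/J$, where $T$ is the free associative ring on symbols $X_x$,
$x\in L$, and the ideal $J$ is generated by the relators
\[
 X_x+X_y-X_{x+y},\qquad X_xX_y-X_yX_x-X_{[x,y]}.
\]
Let $I$ be the ideal generated by the $X_x$, and let $z\in\delta_n(L)$, so
that $X_z\in J+I^n$.  Since $T=\Z+I$, the relators generate $J$ modulo
$JI$ as a left $T$-module.  We can therefore fix finitely many $a_j\in T$
and relators $r_j$ with
\begin{equation}\label{eq:lie}
 X_z+\sum_j a_jr_j\in JI+I^n.
\end{equation}
For a set-theoretic section $s\colon L\to F$ and a relator $r$, let
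$r(s)\in M$ be the class of $s(x)+s(y)-s(x+y)$ or of
$[s(x),s(y)]-s([x,y])$, according to the type of $r$.  Put
\[
 q_s=s(z)+\sum_j a_j\,r_j(s)\in Q(c),
\]
where $T$ acts on $M$ through $U(L)$.

Let $s'$ be another section.  As $I$ is a free left $T$-module on the
$X_x$, there is a $T$-linear map $t\colon I\to M$ with
$t(X_x)=s'(x)-s(x)$.  It vanishes on $JI+I^n$, because $J$ and $I^{n-1}$
annihilate $M$.  Since $[M,M]=0$, expansion gives $r(s')-r(s)=t(r)$ for
both types of relator.  By \eqref{eq:lie},
\[
 q_{s'}-q_s=t\Bigl(X_z+\sum_j a_jr_j\Bigr)=0.
\]
A morphism $\alpha$ of presentations is $U(L)$-linear on $M$ and hence
sends $q_s$ to $q_{\alpha s}$.  Thus these elements form a compatible
family, whose image in the colimit is $z+\gamma_n(L)$.

Conversely, let $(H,S)$ be the coproduct of two copies of $c$, with
inclusions $i_0,i_1$.  Map $H$ to the Lie ring of $2\times2$ matrices over
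$U(L)/\omega^n$ by
\[
 i_0w\longmapsto\begin{pmatrix}\bar w&0\\0&0\end{pmatrix},\qquad
 i_1w\longmapsto\begin{pmatrix}\bar w&\bar w\\0&0\end{pmatrix}
 \qquad(w\in F).
\]
Both formulas preserve sums and brackets.  All matrices in the image have
entries in $\omega/\omega^n$, and $S$ goes to strictly upper triangular
matrices, so the map kills $[S,S]+\gamma_n(H)$.  If $w$ represents the
member $q_c$ of a compatible family, the two displayed matrices must
therefore agree, and $\bar w\in\delta_n(L)$.
\end{proof}

\end{document}
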